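\documentclass[10pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fl}{\overline{\F}_{\ell}}
\newcommand{\Ql}{\overline{\Q}_{\ell}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\eb}{\overline{\epsilon}}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
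\DeclareMathOperator{\rec}{rec}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{tio}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{Realizing simple linear and unitary groups of fixed rank\\ as Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an integer $n\geq 3$ and a prime $\ell$. We prove that each of the simple groups $\PSL_n(\ell^k)$ and $\PSU_n(\ell^k)$ is a Galois group over $\Q(i)$ for infinitely many $k$. The linear groups occur over every CM field, and both families, extended by an outer involution, occur over $\Q$. The unitary groups come from a space of automorphic forms whose dimension is shown to be odd.

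2020 \textit{Mathematics Subject Classification}. 12F12, 11F80, 11F70.
\end{abstract}

\section*{Introduction}

The good-dihedral primes of Khare and Wintenberger \cite{kw} make it possible to force a large residual image by prescribing ramification. Wiese \cite{wie} used them to realize $\PSL_2(\ell^k)$ over $\Q$ for every prime $\ell$ and infinitely many $k$. They also lead to classical \cite{dw} and Hilbert \cite{dz} newforms without exceptional primes whose images in a fixed characteristic are unbounded. In higher rank the basic result is due to Khare, Larsen and Savin \cite{kls1}.

\begin{tio}
Let $\ell$ be a prime, $n$ an even positive integer and $t\geq 1$. There is a multiple $k$ of $t$ such that $\mathrm{PSp}_n(\ell^k)$ or $\mathrm{PGSp}_n(\ell^k)$ is a Galois group over $\Q$.
\end{tio}

There are similar results for types $B_n$ and $G_2$ \cite{kls2} and for certain groups of type $D_n$ \cite{zen}. All of them use self-dual Galois representations, so they leave out the linear and unitary groups in dimension $n\geq3$. These groups have been treated by geometric methods. Either the base field is an abelian field which grows with the group \cite{bel}, or the rank grows with the exponent $k$ (see \cite{mm}, and \cite{nes} for recent work). To our knowledge, for given $n\geq 3$ and $\ell$, no number field was known over which infinitely many of the groups $\PSL_n(\ell^k)$, or infinitely many of the groups $\PSU_n(\ell^k)$, occur. We show that $\Q(i)$ is such a field for both families, in every rank and every characteristic.

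\begin{main}
Let $n\geq 3$ and $t\geq 1$ be integers and let $\ell$ be any prime.
\begin{enumerate}
\item For infinitely many multiples $k$ of $t$, the simple group $\PSU_n(\ell^k)$ is a Galois group over $\Q(i)$.
\item Let $E$ be any CM field. For infinitely many multiples $k$ of $t$, the simple group $\PSL_n(\ell^k)$ is a Galois group over $E$.
\end{enumerate}
The extensions can be chosen to be Galois over the maximal totally real subfield of the base field, with almost simple Galois group. In particular, both families give infinitely many almost simple Galois groups over $\Q$ whose socle has index $2$.
\end{main}

We do not obtain the simple groups themselves over $\Q$. As in the results above, we cannot prescribe the exact value of $k$.

Our Galois representations are attached to automorphic forms on a definite unitary group. The good-dihedral prime is replaced by a \emph{good pair} of primes. At one of them the representation is tame and irreducible, as in \cite{kls1}. At the other, inertia acts by a homology, which plays the role of the transvection in \cite{adw}. The two primes are required to have the same Frobenius in a suitable number field, and this forces the image to be of linear or unitary type.

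The main difficulty is to reach the unitary type. Since $\SU_n(Q)\subset\SL_n(Q^2)$, prescribing subgroups of the image is not enough. We need a prime of the coefficient field whose residue degree over a cyclotomic subfield is odd, although the coefficient field is unknown. We find it by counting. The condition which defines a good pair also removes all non-central terms from the dimension formula. Over $\Q(i)$, for primes congruent to $5$ modulo $8$, exactly one of the remaining terms is odd, namely that of the lattice $\Z[i]^n$. This last step is a variant of Minkowski's method for bounding finite linear groups, whose relation with mass formulas is explained by Serre \cite{ser2}.

Section 1 contains the group theory, and Section 2 the facts we need on automorphic Galois representations. Good pairs are introduced in Section 3, and the dimension formula and its parity are proved in Section 4. Sections 5 and 6 treat the unitary and the linear groups, and Section 7 passes to other base fields.

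\paragraph*{Notation}
Throughout, $n\geq3$ and $\ell$ are fixed. We denote by $E$ a CM field, by $d_E$ its discriminant, by $F$ its maximal totally real subfield and by $c$ complex conjugation. We write $G_K$ for the absolute Galois group of a field $K$, and $D_\p\supset I_\p$ for decomposition and inertia groups. A prime $\p$ of $E$ has \emph{degree one} if $E_\p=\Q_r$ for a rational prime $r$. In that case $\p\neq\p^c$. The $\ell$-adic cyclotomic character is $\epsilon$, its reduction is $\eb$, and $v_2$ is the $2$-adic valuation. If $Q$ is a power of $\ell$ and $g$ is a matrix over $\Fl$, then $g^{(Q)}$ is obtained by raising the entries to the $Q$-th power. Our convention is $\GU_n(Q)=\{g: g^{(Q)}={}^tg^{-1}\}\subset \GL_n(Q^2)$. Finally, $\mu_a$ is the group of $a$-th roots of unity in $\Fl$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Finite linear groups containing a homology}

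A \emph{homology} is a diagonalizable element of $\GL_n(\Fl)$ whose fixed space is a hyperplane. A subgroup of $\GL_n(\Fl)$ is \emph{primitive} if it is irreducible and does not permute the summands of any decomposition of $\Fl^n$ as a direct sum of two or more nonzero subspaces. We use the following part of the classification of Wagner \cite{wag} and Zalesski\u{\i}--Sere\v{z}kin \cite{zs}.

\begin{theo}\label{wagner}
Let $H_0\subset\GL_n(\Fl)$, $n\geq 3$, be a finite primitive group generated by homologies of order at least $7$. Then, up to conjugation, there is a power $Q$ of $\ell$ such that
\[
\SL_n(Q)\subseteq H_0\subseteq\GL_n(Q)\quad\mbox{or}\quad \SU_n(Q)\subseteq H_0\subseteq\GU_n(Q).
\]
\end{theo}

\begin{lemm}\label{group}
Let $H\subset\GL_n(\Fl)$ be a finite primitive group. Suppose that $H$ contains a scalar multiple of a homology $s$ whose order $m>1$ is prime to $30\cdot n!$. Then, up to conjugation, one of the following holds for some power $Q$ of $\ell$:
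\begin{itemize}
\item[\rm (L)] $\SL_n(Q)\subseteq [H,H]$, $\;H\subseteq\Fl^\times\GL_n(Q)$ and $m\mid Q-1$;
\item[\rm (U)] $\SU_n(Q)\subseteq [H,H]$, $\;H\subseteq\Fl^\times\GU_n(Q)$ and $m\mid Q+1$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $H_0$ be generated by the $H$-conjugates of $s$. It is normal in the finite group $HH_0\subset\Fl^\times H$. By Clifford's theorem $\Fl^n$ is a direct sum of simple $H_0$-modules, none of which is trivial. Each conjugate of $s$ acts nontrivially on exactly one summand. Hence the summands are pairwise non-isomorphic, and so they are permuted by $H$. As $H$ is primitive, $H_0$ is irreducible. The generators of $H_0$ have order prime to $n!$, so $H_0$ acts trivially on every set with at most $n$ elements. Therefore $H_0$ is primitive, and Theorem \ref{wagner} applies.

Since $\det s$ has order $m$, we get $m\mid Q-1$ in the linear case and $m\mid Q+1$ in the unitary case. In particular $Q\geq6$, so the group $\SL_n(Q)$ or $\SU_n(Q)$ is perfect. It therefore equals $[H_0,H_0]$, lies in $[H,H]$ and is normalized by $H$. Let $\Phi(g)$ be $g^{(Q)}$ in the linear case and ${}^t(g^{(Q)})^{-1}$ in the unitary case. For $g\in H$ the element $g^{-1}\Phi(g)$ centralizes $[H_0,H_0]$, hence is scalar. It follows that a scalar multiple of $g$ is fixed by $\Phi$.
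\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Galois representations and definite unitary groups}

Let $G/F$ be the unitary group of the form $(x,y)=\sum x_ay_a^c$ on $E^n$. Let $U=\prod_vU_v\subset G(\A_F^\infty)$ be the stabilizer of the lattice $L=\mathcal{O}_E^n$. The set $G(F)\backslash G(\A_F^\infty)/U$ is finite. Choose representatives $g_j$ for it, with $g_1=1$. The lattices $L_j=g_jL$ are unimodular and pairwise non-isometric, and their automorphism groups
\[
\Gamma_j=G(F)\cap g_jUg_j^{-1}
\]
are finite. The scalars in $\Gamma_j$ form the group $\mu(E)$ of roots of unity of $E$. We fix a common multiple $N$ of $120$ and of all the $|\Gamma_j|$. Note that $n!\mid N$, because $\Gamma_1$ contains the permutation matrices.

Let $\mathcal{A}$ be the space of locally constant complex functions on $G(F)\backslash G(\A_F^\infty)$ (see \cite{gro}). It is an admissible unitary representation, so $\mathcal{A}=\bigoplus_\pi\pi^{\oplus m(\pi)}$ with $\pi=\otimes_v\pi_v$ irreducible. We call $\pi$ \emph{automorphic} if $m(\pi)>0$. As a representation of $U$,
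\begin{equation}\label{restr}
\mathcal{A}\cong\bigoplus_j\Ind_{g_j^{-1}\Gamma_jg_j}^U 1.
\end{equation}
If a prime $v$ of $F$ splits as $\p\p^c$ in $E$, the choice of $\p$ identifies $G(F_v)$ with $\GL_n(E_\p)$ and $U_v$ with $\GL_n(\mathcal{O}_{E_\p})$. We then write $\pi_\p$ for $\pi_v$. We have $\pi_{\p^c}\cong\pi_\p^\vee$.

We fix an isomorphism $\C\cong\Ql$. Let $\rec$ be the local Langlands correspondence, normalized as in \cite{ht}. The next theorem follows from base change (\cite{lab}, and \cite{sh2} for $F=\Q$) and from the construction of Galois representations in \cite{ht}, \cite{sh1} and \cite{ch}. See Section 2 of \cite{gue}.

\begin{theo}\label{galois}
For every automorphic $\pi$ there is a continuous semisimple representation $\rho_\pi:G_E\rightarrow\GL_n(\Ql)$ with the following properties at each prime $v\nmid\ell$ of $F$.
\begin{enumerate}
\item If $v$ is unramified in $E$ and $\pi_v^{U_v}\neq0$, then $\rho_\pi$ is unramified above $v$.
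\item If $v=\p\p^c$ splits, then the restriction of $\rho_\pi$ to the Weil group at $\p$ has the same semisimplification as $\rec(\pi_\p\otimes|\det|^{(1-n)/2})$.
\end{enumerate}
\end{theo}

We write $\rb_\pi$ for the semisimplified reduction of $\rho_\pi$, and $\rb_\pi^{\proj}$ for its projectivization. The primes of $E$ which are split over $F$ have density one, so they determine $\rho_\pi$. This has three consequences. First,
\begin{equation}\label{dual}
\rho_\pi^c\cong\rho_{\pi^\vee}\cong\rho_\pi^\vee\otimes\epsilon^{1-n}.
\end{equation}

Second, any automorphism $\sigma$ of $\C$ acts on $\mathcal{A}$ through the values of functions. It carries $\pi$ to ${}^\sigma\pi=\pi\otimes_{\C,\sigma}\C$, and $m({}^\sigma\pi)=m(\pi)$. At an unramified split prime $\p$, the characteristic polynomial of geometric Frobenius is $\sum_a(-1)^a(\mathrm{N}\p)^{a(a-1)/2}t_aX^{n-a}$, where the $t_a$ are the eigenvalues of the standard Hecke operators. Hence
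\begin{equation}\label{conj}
\rho_{{}^\sigma\pi}\cong\sigma\circ\rho_\pi\qquad\mbox{for }\sigma\in\Gal(\Ql/\Q_\ell).
\end{equation}

Third, let $Z$ be the center of $G$ and let $h$ be the order of the finite group $Z(F)\backslash Z(\A_F^\infty)/(Z(\A_F^\infty)\cap U)$. If $Z(\A_F^\infty)\cap U$ acts trivially on $\pi$, then
\begin{equation}\label{det}
\big(\epsilon^{n(n-1)/2}\det\rho_\pi\big)^h=1.
\end{equation}
For $E=\Q(i)$ we have $h=1$, since every fractional ideal of norm one has a generator of norm one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Good pairs of primes}

In this section and the next we fix the following data:
\begin{itemize}
\item a finite set $S$ of rational primes containing the prime divisors of $\ell Nd_E$;
\item an integer $m>1$ without prime divisors in $S$, and a prime $p\mid m$ with $p\equiv1\bmod n$.
\end{itemize}
For a rational prime $u$, let $M_u$ be the compositum of $E(\zeta_N)$ and of all extensions of $E$ of degree at most $n$ which are unramified outside $S\cup\{u\}$. By the Hermite--Minkowski theorem it is a finite Galois extension of $E$.

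\begin{defi}\label{pair}
Let $\q$ and $\uu$ be primes of $E$ of degree one whose norms $q$ and $u$ are distinct, prime to $m$ and not in $S$. We say that $(\q,\uu)$ is a \emph{good pair} if
\begin{enumerate}
\item $u\equiv1\bmod m$,
\item $q$ has order $n$ modulo $p$, and
\item the Frobenius class of $\q$ in $\Gal(M_u/E)$ contains the image of a Frobenius element of $D_\uu$.
\end{enumerate}
\end{defi}

Since $\zeta_N\in M_u$, the third condition implies that $q\equiv u\bmod N$.

\begin{lemm}\label{exist}
Every prime $\uu$ of degree one with norm $u\notin S$ and $u\equiv1\bmod m$ belongs to a good pair $(\q,\uu)$.
\end{lemm}

\begin{proof}
The prime $p$ is unramified in $M_u$, so $\Gal(M_u(\zeta_p)/E)=\Gal(M_u/E)\times(\Z/p\Z)^\times$. The second factor has an element of order $n$. By the Chebotarev density theorem, every conjugacy class of this group is the Frobenius class of infinitely many primes of degree one.
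\end{proof}

We attach local types to a good pair. Let $\theta$ be a character of $\F_{q^n}^\times$ of order $p$. The characters $\theta,\theta^q,\ldots,\theta^{q^{n-1}}$ are distinct, and they are trivial on $\F_q^\times$. Let $\tau_\q$ be the corresponding cuspidal representation of $\GL_n(\F_q)$. By \cite{gre} it has dimension $\prod_{a=1}^{n-1}(q^a-1)$, and its character vanishes at every semisimple element whose eigenvalues do not form a single orbit under $x\mapsto x^q$.

Let $\chi$ be a character of $\F_u^\times$ of order $m$. Let $P\subset\GL_n(\F_u)$ be the stabilizer of a line, with Levi quotient $\GL_1\times\GL_{n-1}$, and put
\[
\tau_\uu=\Ind_P^{\GL_n(\F_u)}\big(\chi^{1-n}\otimes(\chi\circ\det)\big).
\]
We inflate $\tau_\q$ and $\tau_\uu$ to $\GL_n(\Z_q)$ and $\GL_n(\Z_u)$. Scalars act trivially on both.

We use the following standard facts about representations of depth zero (\cite{mp}, \cite{bh}), in which characters of finite fields are viewed as characters of tame inertia. If $\pi_\q$ contains $\tau_\q$, then $\pi_\q$ is supercuspidal and $\rec(\pi_\q)|_{I_\q}\cong\bigoplus_{a=0}^{n-1}\theta^{q^a}$. If $\pi_\uu$ contains $\tau_\uu$, then $\pi_\uu$ is a subquotient of a principal series and $\rec(\pi_\uu)|_{I_\uu}\cong\chi^{1-n}\oplus\chi^{\oplus(n-1)}$.

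In Section \ref{sec:lin} we shall need further local conditions. So let $\Sigma$ be a set, possibly empty, of primes of $E$ of degree one with distinct norms in $S\setminus\{\ell\}$. For $\p\in\Sigma$ let $\tau_\p$ be a virtual smooth representation of $\GL_n(\mathcal{O}_{E_\p})$ modulo scalars. Put
\[
\tau_\Sigma=\bigotimes_{\p\in\Sigma}\tau_\p\qquad\mbox{and}\qquad\tau=\tau_\q\otimes\tau_\uu\otimes\tau_\Sigma.
\]
We regard $\tau$ as a virtual representation of $U$, trivial at the remaining primes. Let $\langle\tau,\pi\rangle$ be $\dim\Hom_U(\tau,\pi)$, extended linearly in $\tau$. This number is a product of local factors. We say that an automorphic representation $\pi$ is \emph{of type} $\tau$ if $\langle\tau,\pi\rangle\neq0$. In that case (\ref{det}) holds, and $\rho_\pi$ can ramify only above $\ell d_E$ and at the primes of $\Sigma\cup\{\q,\uu\}$ and their complex conjugates.

\begin{prop}\label{large}
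If $\pi$ is of type $\tau$, then $H=\rb_\pi(G_E)$ is primitive and contains a scalar multiple of a homology of order $m$. In particular, up to conjugation, $H$ satisfies {\rm (L)} or {\rm (U)}.
\end{prop}

\begin{proof}
Write $\rb=\rb_\pi$. Wild inertia at $\q$ and at $\uu$ acts by unipotent elements of order prime to $\ell$, hence trivially. A generator of tame inertia at $\q$ has the $n$ distinct eigenvalues $\xi,\xi^q,\ldots,\xi^{q^{n-1}}$, where $\xi$ has order $p$. Thus $\rb(I_\q)$ has order $p$. Frobenius permutes its eigenlines transitively, so $\rb|_{D_\q}$ is irreducible.

The group $\rb(I_\uu)$ is cyclic. Its prime-to-$\ell$ part is generated by a diagonalizable element $x$ with eigenvalues $\zeta^{1-n},\zeta,\ldots,\zeta$, where $\zeta$ has order $m$. As $m$ is prime to $n$, the element $\zeta^{-1}x$ is a homology of order $m$. Let $W$ be the unique eigenspace of $x$ of dimension one. It is stable under $D_\uu$, because $\langle x\rangle$ is normal in $\rb(D_\uu)$.

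Suppose that $H$ permutes the summands of a decomposition $\Fl^n=V_1\oplus\cdots\oplus V_b$ with $b\geq2$. Since $p>n$, the group $I_\q$ acts trivially on the set of summands, and by (\ref{dual}) so does $I_{\q^c}$. The action of $G_E$ on this set is therefore unramified outside $S\cup\{u\}$, and it factors through $\Gal(M_u/E)$.

The order of $x$ is prime to $n!$, so $x$ stabilizes each $V_a$. Hence $W$ lies in one of the summands, and that summand is stable under $D_\uu$. By the third condition of Definition \ref{pair}, $D_\q$ also stabilizes a summand. This contradicts the irreducibility of $\rb|_{D_\q}$. So $H$ is primitive, and Lemma \ref{group} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Construction of automorphic representations}

We keep the notation of the previous section and put
\[
D=\dim(\tau_\q\otimes\tau_\uu)=\frac{u^n-1}{u-1}\prod_{a=1}^{n-1}(q^a-1).
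\]

\begin{prop}\label{count}
We have
\[
\sum_\pi m(\pi)\langle\tau,\pi\rangle=\dim\tau_\Sigma\cdot\sum_j\frac{|\mu(E)|\,D}{|\Gamma_j|},
\]
and each term of the last sum is a positive integer. In particular, if the virtual dimension $\dim\tau_\Sigma$ is not zero, there is an automorphic representation of type $\tau$.
\end{prop}

\begin{proof}
Let $\gamma\in\Gamma_j$, and suppose that the character of $\tau_\q\otimes\tau_\uu$ does not vanish at $g_j^{-1}\gamma g_j$. We claim that $\gamma$ is scalar.

The eigenvalues of $\gamma$ are $N$-th roots of unity. As $q$ and $u$ are prime to $N$, the reductions of $\gamma$ at $\q$ and $\uu$ are semisimple, and reduction is injective on $N$-th roots of unity. By the non-vanishing at $\q$, the eigenvalues form a single orbit under $x\mapsto x^q$. In particular they all have the same order $N'$, which divides $N$. By the non-vanishing at $\uu$, the reduction of $\gamma$ stabilizes a line in $\F_u^n$, so $u\equiv1\bmod N'$. Since $q\equiv u\bmod N$, we get $q\equiv1\bmod N'$. The orbit therefore has one element, which proves the claim.

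Scalars act trivially on $\tau$. Hence the average of the character of $\tau_\q\otimes\tau_\uu$ over $g_j^{-1}\Gamma_jg_j$ is $|\mu(E)|D/|\Gamma_j|$, and this number is an integer. The average of the character of $\tau$ is $\dim\tau_\Sigma$ times the same number. The formula now follows from (\ref{restr}) and Frobenius reciprocity.
\end{proof}

The following result is the key to the unitary case.

\begin{theo}\label{odd}
Let $E=\Q(i)$, $\Sigma=\emptyset$ and $u\equiv5\bmod8$. Then $\sum_\pi m(\pi)\langle\tau,\pi\rangle$ is odd.
\end{theo}

\begin{proof}
We also have $q\equiv5\bmod8$. Thus $v_2(q^a-1)=v_2(u^a-1)=2+v_2(a)$ for all $a\geq1$, and
\[
v_2(4D)=2+v_2(n)+\sum_{a=1}^{n-1}(2+v_2(a))=2n+v_2(n!)=v_2\big(|\GL_n(\F_q)|\big).
\]
The group $\Gamma_1$ consists of the monomial matrices with entries in $\{0,\pm1,\pm i\}$ and has order $4^nn!$. So the term $4D/|\Gamma_1|$ is odd. We show that no other term is odd.

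Suppose that $4D/|\Gamma_j|$ is odd. Reduction modulo $\q$ embeds $\Gamma_j$ in $\GL_n(\F_q)$, since $q\nmid|\Gamma_j|$. By the computation above, the image contains a Sylow $2$-subgroup of $\GL_n(\F_q)$. It therefore contains a conjugate of the group of diagonal matrices of order dividing $4$. Consequently $\Gamma_j$ contains commuting elements $s_1,\ldots,s_n$ which generate a group of order $4^n$, and such that $s_a$ has eigenvalues $\lambda_a,1,\ldots,1$ with $\lambda_a=\pm i$.

Let $e_a$ be a primitive vector of $L_j$ on the $\lambda_a$-eigenline of $s_a$. Then
\[
s_a(x)=x+(\lambda_a-1)\frac{(x,e_a)}{(e_a,e_a)}\,e_a .
\]
As $L_j$ is unimodular, there is $x\in L_j$ with $(x,e_a)=1$. Hence the positive integer $(e_a,e_a)$ divides $\lambda_a-1$ in $\Z[i]$. Since $|\lambda_a-1|=\sqrt2$, we get $(e_a,e_a)=1$. The lines $Ee_a$ are distinct, because the cyclic groups $\langle s_a\rangle$ are distinct. They are then orthogonal, because the $s_a$ commute. So the $e_a$ span a unimodular sublattice of $L_j$ of rank $n$, which must be $L_j$ itself. Thus $L_j$ has an orthonormal basis, and $j=1$.
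\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Unitary groups as Galois groups}

We recall Zsigmondy's theorem: for every $e>6$ there is a prime modulo which $\ell$ has order exactly $e$. Such a prime is congruent to $1$ modulo $e$, and so it exceeds $e$. Let $\varphi$ be Euler's function.

\begin{theo}\label{unitary}
Let $k_0$ be a positive multiple of $2n\varphi(n)$. For infinitely many odd multiples $k$ of $k_0$, the group $\PSU_n(\ell^k)$ is a Galois group over $\Q(i)$.
\end{theo}

\begin{proof}
We may replace $k_0$ by an arbitrarily large odd multiple of itself, so it is enough to find one $k$ when $k_0$ is large. Let $E=\Q(i)$ and $\Sigma=\emptyset$, and let $S$ be the set of prime divisors of $\ell N$. Choose a prime $p\notin S$ modulo which $\ell$ has order $2k_0$, and put $m=p$. Then $p\equiv1\bmod n$ and $\ell^{k_0}\equiv-1\bmod p$. Choose a prime $u\notin S$ with $u\equiv1\bmod p$ and $u\equiv5\bmod8$. It splits in $E$, and Lemma \ref{exist} gives a good pair $(\q,\uu)$ with $\uu$ above $u$.

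\medskip\noindent\emph{Step 1: an orbit of odd length.}
Let $\phi\in\Gal(\Ql/\Q_\ell)$ induce $x\mapsto x^{\ell^{k_0}}$ on $\Fl$. View it as an automorphism of $\C$, and put $\sigma=c\circ\phi$. Then $\sigma$ fixes the $p$-th roots of unity. The character of $\tau$ takes values in $\Q(\zeta_p)$, so ${}^\sigma\tau\cong\tau$. Hence $\sigma$ permutes the finitely many automorphic representations of type $\tau$ and preserves the numbers $m(\pi)\langle\tau,\pi\rangle$. By Theorem \ref{odd}, some $\pi$ of type $\tau$ lies in an orbit of odd length $d$.

Automorphic representations are unitary, so $c$ takes each of them to its contragredient. Moreover, passing to the contragredient commutes with all automorphisms of $\C$. As $d$ is odd, the relation ${}^{\sigma^d}\pi\cong\pi$ becomes ${}^{\phi^d}\pi\cong\pi^\vee$.

Put $\rb=\rb_\pi$, $R=\ell^{k_0d}$ and $\nu=\eb^{\,1-n}$. By Proposition \ref{large} we may assume that $H=\rb(G_E)$ satisfies (L) or (U) for some $Q=\ell^k$. By (\ref{dual}) and (\ref{conj}) there is $A\in\GL_n(\Fl)$ such that
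\begin{equation}\label{rel}
\rb(g)^{(R)}=\nu(g)\,A\;{}^t\rb(g)^{-1}A^{-1}\qquad\mbox{for all }g\in G_E.
\end{equation}

\medskip\noindent\emph{Step 2: the image is of unitary type.}
The character $\nu$ is trivial on commutators, so (\ref{rel}) gives
\begin{equation}\label{trace}
\Tr(y)^R=\Tr(y^{-1})\qquad\mbox{for all }y\in[H,H].
\end{equation}
An element $y\in\SL_n(Q)$ with characteristic polynomial $X^n+X+(-1)^n$ has $\Tr(y)=0$ and $\Tr(y^{-1})\neq0$. So (L) is impossible, and (U) holds. Then $p\mid\ell^k+1$, which means that $k$ is an odd multiple of $k_0$.

\medskip\noindent\emph{Step 3: the projective image is simple.}
Let $g\in G_E$, and write $\rb(g)=zy$ with $z\in\Fl^\times$ and $y\in\GU_n(Q)$. We must show that $\det y$ is an $n$-th power in $\mu_{Q+1}$. Since $\varphi(n)\mid k$, we have $Q\equiv0$ or $1$ modulo each prime divisor of $n$. Thus $n$ is prime to the odd part of $Q+1$. If $n$ is odd or $\ell=2$, there is nothing more to prove. Assume that $n$ is even and $\ell$ is odd. It is then enough to show that $\det y$ has odd order.

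The traces of $\SU_n(Q)$ generate $\F_{Q^2}$. Indeed, for $a,b\in\mu_{Q+1}$ the sum $w=a+b+(ab)^{-1}$ determines the polynomial $X^3-wX^2+w^QX-1$, whose roots are $a$, $b$ and $(ab)^{-1}$. So there are at least $(Q+1)^2/6>Q$ distinct traces. On $\SU_n(Q)$ the trace of the inverse is the $Q$-th power of the trace. Hence (\ref{trace}) shows that $x^R=x^Q$ for all $x\in\F_{Q^2}$.

Now (\ref{rel}), applied to commutators, shows that $A$ centralizes $\SU_n(Q)$. So $A$ is scalar, and (\ref{rel}) becomes $z^{R+1}=\nu(g)$. By (\ref{det}) we have $\det\rb=\nu^{n/2}$, and therefore
\[
\det y=\nu(g)^{n/2}z^{-n}=z^{(R-1)n/2},\qquad (\det y)^{(R+1)/2}=\big(\nu(g)^{(R-1)/2}\big)^{n/2}.
\]
As $R$ is an even power of $\ell$, the integer $(R-1)/2$ is divisible by $\ell-1$, and $(R+1)/2$ is odd. Since $\nu(g)\in\F_\ell^\times$, it follows that $\det y$ has odd order. We conclude that $\rb^{\proj}(G_E)=\PSU_n(\ell^k)$.
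\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Linear groups via inertial types}\label{sec:lin}

For the linear groups no parity argument is needed. However, the projective image may now lie strictly above $\PSL_n(Q)$ because of a residual inner twist, and such a twist may ramify at $\ell$. We exclude it with two further local conditions. In the next two lemmas $r\neq\ell$ is a prime, and $\langle\,,\rangle$ is taken with respect to $\GL_n(\Z_r)$.

\begin{lemm}\label{wild}
There is an irreducible representation $\tau^{\mathrm{w}}$ of $\GL_n(\Z_r)$, trivial on scalars, with the following property. Let $\rr$ be a prime of $E$ of degree one and norm $r$. Let $\pi$ range over the automorphic representations with $\langle\tau^{\mathrm{w}},\pi_\rr\rangle\neq0$ whose central character has order dividing $h$. Then $\rb_\pi|_{I_\rr}$ is irreducible, and $\rb_\pi|_{D_\rr}$ lies in a finite set of isomorphism classes.
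\end{lemm}

\begin{proof}
Let $\pi_0$ be a simple supercuspidal representation of $\GL_n(\Q_r)$ with trivial central character (\cite{gr}, \cite{kl}). Its conductor exponent is $n+1$. So $\rec(\pi_0)$ is irreducible with Swan conductor $1$, and all its breaks equal $1/n$. By the theory of types (see \cite{pas}), $\pi_0$ contains an irreducible representation $\tau^{\mathrm{w}}$ of $\GL_n(\Z_r)$ which occurs only in the unramified twists of $\pi_0$. The condition on the central character leaves finitely many such twists. Breaks are preserved by reduction modulo $\ell$, and Swan conductors are integers (Chapter 1 of \cite{kat}). A subrepresentation of $\rb_\pi|_{I_\rr}$ of dimension $a$ has Swan conductor $a/n$, so $a$ is $0$ or $n$. Both assertions follow from Theorem \ref{galois}.
\end{proof}

\begin{lemm}\label{ep}
There is a virtual representation $\tau^{\mathrm{EP}}$ of $\GL_n(\Z_r)$ modulo scalars, of nonzero virtual dimension, with the following property. Every irreducible unitary smooth representation $\pi_0$ of $\GL_n(\Q_r)$ with $\langle\tau^{\mathrm{EP}},\pi_0\rangle\neq0$ is an unramified twist of the trivial or of the Steinberg representation.
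\end{lemm}

\begin{proof}
Let $f$ range over the faces of a chamber of the building of $\SL_n(\Q_r)$. The parahoric subgroup of $\GL_n(\Q_r)$ attached to $f$ is conjugate to a subgroup $P_f$ of $\GL_n(\Z_r)$. Put
\[
\tau^{\mathrm{EP}}=\sum_f(-1)^{\dim f}\Ind_{P_f}^{\GL_n(\Z_r)}1.
\]
Its virtual dimension is $\prod_{a=1}^{n-1}(1-r^a)$, by Serre's computation of the Euler--Poincar\'e measure (Section 3 of \cite{ser1}). If $\langle\tau^{\mathrm{EP}},\pi_0\rangle\neq0$, then $\pi_0$ has Iwahori-fixed vectors, and this number is the Euler characteristic of the smooth cohomology $H^*(\SL_n(\Q_r),\pi_0)$. By a theorem of Casselman, the only irreducible unitary representations of $\SL_n(\Q_r)$ with nonzero cohomology are the trivial and the Steinberg representations (see Section 2 of \cite{kot}). So $\pi_0$ is a twist of one of the corresponding representations of $\GL_n(\Q_r)$. The twist is unramified, because $\pi_0$ has Iwahori-fixed vectors.
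\end{proof}

\begin{theo}\label{linear}
Let $E$ be a CM field and $t\geq1$. For infinitely many multiples $k$ of $t$, the group $\PSL_n(\ell^k)$ is a Galois group over $E$.
\end{theo}

\begin{proof}
As $t$ is arbitrary, it is enough to find one $k$.

\medskip\noindent\emph{Step 1: the auxiliary primes.}
Choose a prime $\rr$ of degree one, with norm $r\nmid\ell d_E$, whose Frobenius generates $\Gal(E(\zeta_\ell)/E)$. Let $\mathcal{E}$ be the set of characters $\eta:G_E\rightarrow\mu_n$ which are unramified outside $\ell rd_E$ and nontrivial on $G_{E(\zeta_\ell)}$. This set is finite. For each $\eta\in\mathcal{E}$, use the Chebotarev density theorem to choose a prime $\p_\eta$ of degree one with
\[
\mathrm{N}\p_\eta\equiv1\bmod\ell\qquad\mbox{and}\qquad\eta(\Frob_{\p_\eta})\neq1.
\]
We take the norms of these primes to be distinct and prime to $\ell rd_E$. Let $\Sigma$ consist of $\rr$ and the $\p_\eta$, with $\tau_\rr=\tau^{\mathrm{w}}$ and $\tau_{\p_\eta}=\tau^{\mathrm{EP}}$. Then $\dim\tau_\Sigma\neq0$. Let $S$ consist of the prime divisors of $\ell Nd_E$ and the norms of the primes in $\Sigma$.

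After replacing $t$ by a multiple, we may assume that $2n\mid t$, and that $\F_{\ell^t}$ contains $\mu_{nh(\ell-1)}$ and the traces of the finitely many representations of $D_\rr$ in Lemma \ref{wild}. By Zsigmondy's theorem there are primes $p,p'\notin S$ such that the order of $\ell$ is divisible by $t$ modulo $p$ and is odd modulo $p'$. Put $m=pp'$. Choose a prime $\uu$ above a rational prime $u\notin S$ which splits completely in $E(\zeta_m)$, and complete it to a good pair by Lemma \ref{exist}.

By Proposition \ref{count} there is an automorphic representation $\pi$ of type $\tau$. Put $\rb=\rb_\pi$. By Proposition \ref{large} we may assume that $H=\rb(G_E)$ satisfies (L) or (U) for some $Q=\ell^k$. No power of $\ell$ is congruent to $-1$ modulo $p'$, so (L) holds. Then $p\mid\ell^k-1$, and hence $t\mid k$.

\medskip\noindent\emph{Step 2: there is no inner twist.}
Write $\rb(g)=zy$ with $z\in\Fl^\times$ and $y\in\GL_n(Q)$, and put $\eta(g)=z^{Q-1}$. This defines a character $\eta$ of $G_E$, and
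\begin{equation}\label{twist}
\rb(g)^{(Q)}=\eta(g)\rb(g).
\end{equation}
By (\ref{det}) the values of $\det\rb$ lie in $\mu_{h(\ell-1)}\subset\F_Q$, so $\eta^n=1$.

By (\ref{twist}), $\eta(g)$ belongs to the group generated by the eigenvalues of $\rb(g)$. If $g$ lies in the inertia group at $\q$, at $\uu$, at a prime of $\Sigma\setminus\{\rr\}$ or at the complex conjugate of one of these, then those eigenvalues lie in $\mu_m$. Since $m$ is prime to $n$, the character $\eta$ is unramified at all these primes. So it is unramified outside $\ell rd_E$.

Suppose that $\eta\in\mathcal{E}$, and let $g$ be a geometric Frobenius element at $\p=\p_\eta$. By Lemma \ref{ep} and Theorem \ref{galois}, the eigenvalues of $\rho_\pi(g)$ form a geometric progression with ratio $\mathrm{N}\p$. As $\mathrm{N}\p\equiv1\bmod\ell$, the matrix $\rb(g)$ has a single eigenvalue $a$. We have $a^n=\det\rb(g)$, so $a\in\mu_{nh(\ell-1)}\subset\F_Q$. Then (\ref{twist}) gives $\eta(g)=a^{Q-1}=1$, contrary to the choice of $\p_\eta$.

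Thus $\eta$ factors through $\Gal(E(\zeta_\ell)/E)$, and in particular it is unramified at $\rr$. The irreducible representation $\rb|_{D_\rr}$ has traces in $\F_Q$. By (\ref{twist}) it is therefore isomorphic to its twist by $\eta$. Such an isomorphism commutes with $\rb(I_\rr)$, so it is scalar by Lemma \ref{wild}. Hence $\eta(\Frob_\rr)=1$, and by the choice of $\rr$ we get $\eta=1$.

It follows that $\SL_n(Q)\subseteq H\subseteq\GL_n(Q)$. The determinants of the elements of $H$ lie in $\mu_{h(\ell-1)}$, so they are $n$-th powers in $\F_Q^\times$. We conclude that $\rb^{\proj}(G_E)=\PSL_n(\ell^k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Changing the base field}

The next result, together with Theorems \ref{unitary} and \ref{linear}, completes the proof of the Main Theorem.

\begin{prop}\label{descent}
Let $K/E$ be one of the extensions constructed in Theorem \ref{unitary} or Theorem \ref{linear}. Then $K/F$ is Galois, and $\Gal(K/F)=\Gal(K/E)\rtimes\langle c\rangle$ with $c$ acting as an outer automorphism.
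\end{prop}

\begin{proof}
The field $K$ is cut out by $\rb_\pi^{\proj}$. By (\ref{dual}) the kernel of this representation is normalized by $c$. So $K/F$ is Galois, and its group is a semidirect product because $c$ has order $2$. Again by (\ref{dual}), $c$ takes each element of $\Gal(K/E)\subset\PGL_n(\Fl)$ to a conjugate of its inverse in $\PGL_n(\Fl)$. If $c$ acted as an inner automorphism, every element of $\Gal(K/E)$ would be conjugate to its inverse in $\PGL_n(\Fl)$. Since $n\geq3$, this is false for a homology of order $m>2$.
\end{proof}

\begin{coro}
Over any number field which contains a CM field, infinitely many of the groups $\PSL_n(\ell^k)$ are Galois groups. Over any number field which contains $i$, so are infinitely many of the groups $\PSU_n(\ell^k)$.
\end{coro}

\begin{proof}
Let $E'/E$ be a finite extension. A Galois extension of $E$ with simple group is either contained in the Galois closure of $E'/E$ or linearly disjoint from it. The first case occurs only finitely often.
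\end{proof}

\begin{rema}
The outer involution in Proposition \ref{descent} is forced by the conjugate self-duality (\ref{dual}). For this reason our construction cannot give $\PSL_n(\ell^k)$ or $\PSU_n(\ell^k)$ over a totally real field. That problem remains open.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
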